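\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title[Exact rates of Fourier decay]{Exact rates of Fourier decay for self-similar and self-conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42A38 (Primary), 28A80 (Secondary)}
\keywords{Fourier decay, self-similar measures, self-conformal measures, absolute continuity}

\begin{document}

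\begin{abstract}
Let $\phi$ be a positive non-increasing function tending to zero. We prove that there is a self-similar measure $\mu$ on the line with
\[ \limsup_{\xi\to\infty}\frac{|\wh\mu(\xi)|}{\phi(\xi)}=1 \]
if and only if $\phi$ is eventually bounded below by a power of $1/\xi$. In that case $\mu$ can be taken to be absolutely continuous if and only if $\liminf_{\xi\to\infty}\phi(\xi)\sqrt{\log\xi}=0$. Both statements also hold for nonlinear $C^\infty$ self-conformal measures. This sharpens two theorems of Baker and Banaji, and gives absolutely continuous self-similar measures without polynomial Fourier decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Fourier transform of a Borel probability measure $\mu$ on $\R$ is $\wh\mu(\xi)=\int e^{2\pi i\xi x}\,d\mu(x)$, and $\mu$ is Rajchman if $\wh\mu$ vanishes at infinity. Baker and Banaji~\cite{BB} recently showed that a Rajchman self-similar or self-conformal measure can have arbitrarily slow Fourier decay. In this paper we determine which rates of decay occur exactly, and which of them are compatible with absolute continuity.

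An iterated function system (IFS) will mean a finite family of $C^{1+\alpha}$ contractions $S_i\colon[0,1]\to[0,1]$, for some $\alpha\in(0,1]$, with non-vanishing derivatives and no common fixed point. Given positive weights $p_i$ with sum one, the unique probability measure with $\mu=\sum_i p_iS_i\mu$ is called self-conformal. It is self-similar if the $S_i$ are affine, and homogeneous if they also have the same slope. No separation condition is assumed.

By a \emph{rate} we mean a non-increasing function $\phi\colon[0,\infty)\to(0,1]$ which tends to zero. We say that $\mu$ \emph{has exact rate} $\phi$ if
\[ \limsup_{\xi\to\infty}\frac{|\wh\mu(\xi)|}{\phi(\xi)}=1. \]
Our results involve two conditions on a rate:
\begin{gather}
\text{there is $A>0$ such that $\phi(\xi)\ge \xi^{-A}$ for all large $\xi$;}\tag{P}\label{P}\\
\liminf_{\xi\to\infty}\phi(\xi)\sqrt{\log\xi}=0.\tag{L}\label{L}
\end{gather}

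\subsection{Self-similar measures}
Failure of the Rajchman property forces a self-similar measure to have a rigid arithmetic form, by work of Li and Sahlsten~\cite{LS} and Br\'emont~\cite{Bre}. Polynomial decay is typical in natural families~\cite{SS,Sol}, and logarithmic decay holds under Diophantine conditions~\cite{LS,VY}. In the other direction, Bernoulli convolutions with a Salem parameter are Rajchman but do not have polynomial decay~\cite{Kah}; see~\cite{MS} for quantitative versions.

The main self-similar result of~\cite{BB} provides, for every positive $\phi$ tending to zero, a Rajchman homogeneous self-similar measure with $\limsup_{\xi\to\infty}|\wh\mu(\xi)|/\phi(\xi)>0$. It gives no upper bound for $\wh\mu$ in terms of $\phi$. The same paper reports work in progress by Paukkonen, Sahlsten and Streck, in which a logarithmic upper bound is matched along a sequence of frequencies. This suggests the following question.

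\begin{ques}
Which rates are the exact rate of a self-similar measure?
\end{ques}

Our first theorem gives a complete answer.

\begin{thm}\label{t:exact}
Let $\phi$ be a rate. There is a self-similar measure with exact rate $\phi$ if and only if \eqref{P} holds. The measure can be taken to be homogeneous, with contraction ratio $1/2$.
\end{thm}

Every function $[0,\infty)\to(0,1]$ tending to zero lies below a rate satisfying \eqref{P}, so this contains the result of~\cite{BB} just quoted.

The self-similar measures constructed in~\cite{BB} have dimension less than $1/2$. General absolutely continuous measures can have arbitrarily slow Fourier decay, so one may ask whether singularity is needed.

\begin{ques}
How slow can the Fourier decay of an absolutely continuous self-similar measure be? Must it be polynomial?
\end{ques}

The threshold turns out to be $(\log\xi)^{-1/2}$, with no loss on either side.

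\begin{thm}\label{t:ac}
Let $\phi$ be a rate satisfying \eqref{P}. There is an absolutely continuous self-similar measure with exact rate $\phi$ if and only if \eqref{L} holds. It can again be taken to be homogeneous, with contraction ratio $1/2$.
\end{thm}

For example, $(\log\xi)^{-\gamma}$ is the exact rate of a self-similar measure for every $\gamma>0$, and of an absolutely continuous one precisely when $\gamma>1/2$. We know of no earlier example of an absolutely continuous self-similar measure without polynomial Fourier decay.

As in~\cite{BB}, large Fourier coefficients will come from translation parameters which are very close to rationals. We use two parameters, which take turns. While one of them is generic it guarantees fast decay at high frequencies whatever the other does. The other can then be moved towards a rational and stopped, by the intermediate value theorem, when $|\wh\mu|$ just touches $\phi$.

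Absolute continuity is harder to arrange. A near-rational parameter which gives a coefficient of size $\delta$ at frequency $2^N$ costs at least about $\delta^2$ in entropy at each of $N$ scales. To reach the threshold \eqref{L} we need parameters for which it costs no more than this. We obtain them by filling a suitable set of blocks of binary digits at random, so that boundedly many resonances dominate all the others.

\subsection{Nonlinear self-conformal measures}
Call an IFS \emph{nonlinear} if its maps are $C^\infty$ and the second derivative of every finite composition of them has only finitely many zeros in $[0,1]$. The second main theorem of~\cite{BB} says that such systems also carry Rajchman measures with arbitrarily slow decay. Complementary examples, for systems whose derivatives are constant on the attractor, are given in~\cite{ABRS}. The classification above persists in the nonlinear setting.

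\begin{thm}\label{t:conformal}
Let $\phi$ be a rate. There is a self-conformal measure for a nonlinear IFS with exact rate $\phi$ if and only if \eqref{P} holds. There is an absolutely continuous one if and only if \eqref{P} and \eqref{L} both hold.
\end{thm}

Here we follow~\cite{BB} in conjugating a self-similar IFS by a map which is extremely close to affine near the origin.

The necessity of \eqref{P} and \eqref{L} in all three theorems comes from the next result. Write $M_\mu(T)=\sup_{|\xi|\ge T}|\wh\mu(\xi)|$.

\begin{thm}\label{t:restrictions}
Let $\mu$ be a self-conformal measure.
\begin{enumerate}
\item There is $A>0$ such that $M_\mu(T)\ge T^{-A}$ for all large $T$.
\item If $\mu$ is absolutely continuous then $\sum_{n\ge1}M_\mu(2^n)^2<\infty$. In particular $\wh\mu(\xi)=o((\log|\xi|)^{-1/2})$.
\end{enumerate}
\end{thm}

Part (1) is elementary. Part (2) rests on the fact that the density of $\mu$ lies in $L^p$ for some $p>1$. For self-similar measures this fact is a recent theorem of Kittle and Kogler~\cite{KK}, and part (2) is then a short consequence of it. We include a proof which covers self-conformal measures. Lacunary families of large Fourier coefficients have also been used to prove singularity and dimension drop for quartic Salem Bernoulli convolutions~\cite{OAI,CFMZ}.

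\begin{rem}
Our measures approach their exact rate along a sparse sequence of frequencies. We do not determine which functions are comparable to some $M_\mu(T)$ for all $T$. The systems we use have overlaps, and the number of maps depends on the exponent in \eqref{P}.
\end{rem}

\subsection*{Structure of paper}
In Section~\ref{ss:main} we reduce Theorems~\ref{t:exact} and~\ref{t:ac} to Theorem~\ref{t:restrictions} and Proposition~\ref{p:parameters}. That proposition is proved in Sections~\ref{ss:random} and~\ref{ss:entropy}. Section~\ref{ss:restrictions}, which is independent of Section~\ref{s:selfsim}, contains the proof of Theorem~\ref{t:restrictions}. Theorem~\ref{t:conformal} is proved in Section~\ref{ss:conformal}.

\subsection*{Notation}
We put $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The Lebesgue measure of a set $E$ is $|E|$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$. Throughout, $\chi\colon\R\to[0,1]$ is a fixed smooth function, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, and $\psi$ is the Schwartz function with $\chi(x)=\int\psi(u)e(ux)\,du$.

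\section{Proofs of self-similar theorems}\label{s:selfsim}

Let $\nu$ be the law of $\sum_{j\ge1}\omega_j2^{-j}$, where the $\omega_j\in\{0,1\}$ are independent and $\PP(\omega_j=1)=1/3$. Its support is $[0,1]$, and $|\wh\nu|=e^{-Q}$, where
\[ Q(x)=\sum_{j\ge1}q(2^{-j}x),\qquad q(\theta)=-\log\big|\tfrac23+\tfrac13e(\theta)\big|. \]
The function $q$ is smooth, even and $1$-periodic, with $q(0)=0$ and
\[ \tfrac29(1-\cos2\pi\theta)\le q(\theta)\le\log3. \]
Hence $Q$ is Lipschitz and $Q(2x)=Q(x)+q(x)\ge Q(x)$, with equality for $x\in\Z$. We use these facts without comment.

Let $a\ge b\ge2$ be integers, and let $U,V,V'$ be independent with laws $\nu^{*a},\nu^{*b},\nu^{*b}$. For $s,t\in[1,2]$ let $\sigma_t$ be the law of $U+tV$ and $\mu_{s,t}$ the law of $U+sV+tV'$. Thus
\[ |\wh{\sigma_t}(\xi)|=e^{-aQ(\xi)-bQ(t\xi)},\qquad |\wh{\mu_{s,t}}(\xi)|=e^{-aQ(\xi)-bQ(s\xi)-bQ(t\xi)}. \]
Put $\ell=a+4b$. The measure $\mu_{s,t}=\mu_{t,s}$ is non-atomic, and is self-similar for the maps
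\begin{equation}\label{e:ifs}
x\mapsto\tfrac12(x+u+sv+tv'),\qquad u\in\{0,\dots,a\},\quad v,v'\in\{0,\dots,b\},
\end{equation}
which send $[0,\ell]$ into itself. The same holds for $\sigma_t$, with the maps $x\mapsto\frac12(x+u+tv)$.

\subsection{Main proofs}\label{ss:main}
For a compactly supported probability measure $\sigma$ and an integer $j\ge0$, put $f_j(x)=2^j\sigma([x,x+2^{-j}))$ and $f_j^+(x)=f_j(x+2^{-j})$. With the convention $0/0=0$, define
\[ D_j(\sigma)=\int\frac{(f_j-f_j^+)^2}{f_j+f_j^+}\,dx,\qquad W_j(\sigma)=\int(f_j-f_j^+)^2\,dx. \]
The quantity $D_j$ is a version of the entropy deficit between two consecutive scales. The use of such deficits to prove absolute continuity, and their monotonicity under convolution, are familiar from work of Varj\'u~\cite{Var}.

\begin{lem}\label{l:D}
The following hold.
\begin{enumerate}
\item $D_j(\sigma*\sigma')\le D_j(\sigma)\le2$, and $D_j(\sigma_t)$ is non-increasing in $j$.
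\item If $\sigma$ is supported in $[0,\ell]$ then $D_j(\sigma)\lesssim W_j(\sigma)^{1/2}$, and
\[ W_j(\sigma)\lesssim\int|\wh\sigma(\xi)|^2\min\{2^{-j}|\xi|,\,2^j/|\xi|\}^2\,d\xi. \]
\item If $\sum_jD_j(\sigma)<\infty$ then $\sigma$ is absolutely continuous.
\item For each $j$, $D_j(\mu_{s,t})$ is continuous in $(s,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $(y-z)^2/(y+z)$ is convex on $[0,\infty)^2$ and is at most $|y-z|$. So $D_j$ is convex, translation invariant and at most $2$. Also $D_j(S\sigma)=D_{j-1}(\sigma)$ for any affine $S$ of slope $1/2$. This gives (1). Part (2) follows from the Cauchy--Schwarz inequality and Plancherel's theorem.

For (3), note that $f_{j-1}=(f_j+f_j^+)/2$. The inequality
\[ (1+z)\log(1+z)+(1-z)\log(1-z)\le2z^2\qquad(|z|\le1) \]
then gives $\int f_j\log f_j-\int f_{j-1}\log f_{j-1}\le D_j(\sigma)/2$. So the densities $f_j$, which have a common compact support and converge weakly to $\sigma$, are uniformly integrable. Part (4) follows from dominated convergence, since $\mu_{s,t}$ is non-atomic and weakly continuous in $(s,t)$.
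\end{proof}

The next proposition is the technical core of the paper. Given an integer $\Lambda\ge4$, call $t\in[1,2]$ \emph{good} if $\wh{\sigma_t}(\xi)=O(|\xi|^{-\Lambda})$. By Lemma~\ref{l:D}(2), $\sum_jD_j(\sigma_t)<\infty$ for good $t$.

\begin{prop}\label{p:parameters}
For each integer $\Lambda\ge4$ there are integers $a\ge b\ge2$ and $H\ge1$ with the following properties.
\begin{enumerate}
\item The good parameters are dense in $[1,2]$.
\item Let $J\subset(1,2)$ be an open interval and let $\eps>0$. There are $j_*\in\N$ and $c_*>0$ such that for every large even $N$ there exist a good $t\in J$, a number $\bar t\in2^{-N/2}\Z$ and an integer $1\le h\le H$ with
\[ |t-\bar t|\le2^{-2N},\qquad \sum_{j\ge j_*}D_j(\sigma_t)\le\eps,\qquad e^{-bQ(h2^N\bar t)}\ge c_*N^{-1/2}. \]
\end{enumerate}
\end{prop}

We first deduce the following statement. The function $g$ is included for use in Section~\ref{ss:conformal}.

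\begin{prop}\label{p:construction}
Let $\phi$ be a rate satisfying \eqref{P}. There are $a,b$ and positive numbers $(\eps_p)_{p\ge1}$ with the following property. Let $g\in C^\infty([0,\ell])$ satisfy $g(0)=0$, $0\le g'\le1/2$ and $g(1/p)\le\eps_p$ for all $p$, and put
\[ F(x)=\kappa(x+g(x)),\qquad\kappa=(\ell+g(\ell))^{-1}. \]
Then there are $s,t\in[1,2]$ such that $F\mu_{s,t}$ has exact rate $\phi$ and, if \eqref{L} holds, is absolutely continuous.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{t:exact} and~\ref{t:ac} assuming Proposition~\ref{p:construction} and Theorem~\ref{t:restrictions}]
For existence, take $g=0$ in Proposition~\ref{p:construction}. Conversely, let $\mu$ be any self-conformal measure with exact rate $\phi$. Then $M_\mu(T)\le2\phi(T)$ for large $T$, so Theorem~\ref{t:restrictions}(1) gives \eqref{P}. Also $\phi(\xi)\le2|\wh\mu(\xi)|$ for arbitrarily large $\xi$. So if $\mu$ is absolutely continuous then Theorem~\ref{t:restrictions}(2) gives \eqref{L}.
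\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:construction} assuming Proposition~\ref{p:parameters}]
Fix an integer $\Lambda\ge A+3$, with $A$ as in \eqref{P}, and take $a,b,H$ from Proposition~\ref{p:parameters}. Put $\lambda_N=N^{-1/2}$ if \eqref{L} holds, and $\lambda_N=1$ otherwise. As $\phi$ is monotone, there are even integers $N_p\ge p$ with
\begin{equation}\label{e:Np}
\phi(2^{N_p})\le e^{-p}\lambda_{N_p}.
\end{equation}
Set $\eps_p=2^{-2N_p}$, let $g$ be as in the statement, and write
\[ R(s,t;T)=\sup_{\xi\ge T}\frac{|\wh{F\mu_{s,t}}(\xi)|}{\phi(\xi)},\qquad \mathcal D(s,t)=\sum_{j\ge0}D_j(\mu_{s,t}). \]

\smallskip\noindent\textbf{Step 1: one good coordinate.}
Suppose $s$ is good. Since $|\wh{\mu_{s,t}}|\le|\wh{\sigma_s}|$, the measure $\mu_{s,t}$ has a density which is bounded in $C^{\Lambda-2}(\R)$ uniformly in $t$. This density vanishes outside $[0,\ell]$, so integration by parts gives $\wh{F\mu_{s,t}}(\xi)=O(|\xi|^{-A-1})$ uniformly in $t$. Thus $R(s,t;T)\to0$ as $T\to\infty$, uniformly in $t$. Moreover $\wh{F\mu_{s,t}}(\xi)$ is continuous in $(s,t,\xi)$ and $\phi$ is bounded below on bounded sets. Hence $R(s,t;T)$ is continuous in $t$. The same holds with $s$ and $t$ exchanged. Note also that $\mathcal D(s,t)<\infty$ when one coordinate is good.

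\smallskip\noindent\textbf{Step 2: large coefficients survive the map $F$.}
Let $N=N_p$, let $\bar s,\bar t\in2^{-N/2}\Z$, let $|t-\bar t|\le2^{-2N}$, and let $1\le h\le H$ be an integer. Write $\xi=h2^N$ and $\mu=\mu_{\bar s,t}$. We claim that
\begin{equation}\label{e:survive}
M_{F\mu}(2^N)\ge c\,p^{-(a+2b)}|\wh\mu(\xi)|-Cp\,2^{-N/2},
\end{equation}
where $c,C>0$ depend only on $a,b,H$.

The function $\chi_p(x)=\chi(p(x+g(x)))$ on $[0,\ell]$ has Lipschitz constant $O(p)$, vanishes for $x>1/p$, and equals $1$ for $x\le1/(3p)$. Consider
\[ I=\int\chi_p(x)\,e\big(\xi(x+g(x))\big)\,d\mu(x)=\int\psi(u)\,\wh{F\mu}\Big(\frac{\xi+pu}{\kappa}\Big)\,du. \]
If $|pu|\le\xi/2$ then $(\xi+pu)/\kappa\ge2^N$. Hence $|I|\lesssim M_{F\mu}(2^N)+p2^{-N}$.

On the other hand, $\mu$ is the law of $X+2^{-N/2}X'$, where $X\ge0$ is the contribution of the first $N/2$ digits in \eqref{e:ifs} and $X'$ is independent of $X$ with law $\mu$. Our assumptions give $\|\xi X\|\lesssim2^{-N}$, and $\xi g(x)\lesssim2^{-N}$ on the support of $\chi_p$. Therefore
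\[ I=\E[\chi_p(X)]\,\wh\mu(2^{-N/2}\xi)+O(p2^{-N/2}). \]
We have $|\wh\mu(2^{-N/2}\xi)|\ge|\wh\mu(\xi)|$. Considering the event that the first few digits vanish gives $\E[\chi_p(X)]\ge\mu([0,1/(3p)])\gtrsim p^{-(a+2b)}$. This proves \eqref{e:survive}.

\smallskip\noindent\textbf{Step 3: the inductive step.}
Let $(s,t)\in(1,2)^2$ have a good coordinate and let $\eps>0$. We claim that for every large $T$ there is $(s',t')\in(1,2)^2$ with a good coordinate such that
\begin{enumerate}
\item[(a)] $|s'-s|+|t'-t|\le\eps$, and $|\wh{F\mu_{s',t'}}-\wh{F\mu_{s,t}}|\le\eps\phi$ on $[0,T]$;
\item[(b)] $R(s',t';T)=1$;
\item[(c)] if \eqref{L} holds then $\mathcal D(s',t')\le\mathcal D(s,t)+\eps$.
\end{enumerate}

By symmetry we may assume that $s$ is good. Let $T$ be so large that $R(s,t';T)<1$ for all $t'\in[1,2]$. Choose $j_1$ with $\sum_{j\ge j_1}D_j(\sigma_s)\le\eps/4$. Choose open intervals $J'\ni s$ and $J\ni t$ in $(1,2)$, so small that every $(s',t')\in J'\times J$ satisfies (a) and
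\begin{equation}\label{e:coarse}
\sum_{j<j_1}D_j(\mu_{s',t'})\le\mathcal D(s,t)+\eps/4.
\end{equation}
Apply Proposition~\ref{p:parameters}(2) to $J$ and $\eps/4$, obtaining $j_*$ and $c_*$. We may assume $j_*\ge j_1$. By Lemma~\ref{l:D}(1), $D_j(\mu_{s,t'})\le D_j(\sigma_s)$ for all $t'$. So by Lemma~\ref{l:D}(4) and compactness we can shrink $J'$ around $s$ so that
\begin{equation}\label{e:middle}
\sum_{j_1\le j<j_*}D_j(\mu_{s',t'})\le\eps/2\qquad\text{for all }s'\in J',\ t'\in[1,2].
\end{equation}
Fix a dyadic rational $\bar s\in J'$.

Now let $p$ be large and $N=N_p$. If \eqref{L} holds, take a good $t'\in J$, and $\bar t$ and $h$, from Proposition~\ref{p:parameters}(2). Otherwise let $\bar t\in J$ be a dyadic rational independent of $p$, let $h=1$, and take a good $t'\in J$ within $2^{-2N}$ of $\bar t$. As $Q(h2^N)$ and $Q(h2^N\bar s)$ are bounded independently of $N$, in both cases
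\[ |\wh{\mu_{\bar s,t'}}(h2^N)|\gtrsim\lambda_N, \]
with a constant independent of $p$. Recall that $N\ge p$ and $\lambda_N\ge N^{-1/2}$. So \eqref{e:survive} and \eqref{e:Np} give, for large $p$,
\[ R(\bar s,t';T)\ge\frac{M_{F\mu_{\bar s,t'}}(2^N)}{\phi(2^N)}\gtrsim p^{-(a+2b)}e^p. \]
Fix $p$ so large that $R(\bar s,t';T)>1$. We also have $R(s,t';T)<1$, and $R(\,\cdot\,,t';T)$ is continuous because $t'$ is good. Hence some $s'$ between $s$ and $\bar s$ satisfies (b). If \eqref{L} holds then
\[ \sum_{j\ge j_*}D_j(\mu_{s',t'})\le\sum_{j\ge j_*}D_j(\sigma_{t'})\le\eps/4, \]
which together with \eqref{e:coarse} and \eqref{e:middle} gives (c).

\smallskip\noindent\textbf{Step 4: passing to the limit.}
Start from any $z_0\in(1,2)^2$ with a good coordinate. For $i\ge1$ obtain $z_i$ from $z_{i-1}$ by Step 3, with $\eps=2^{-i}$ and $T=T_i$. Pick $\xi_i\ge T_i$ with $|\wh{F\mu_{z_i}}(\xi_i)|\ge(1-2^{-i})\phi(\xi_i)$, and at the next stage require $T_{i+1}\ge\xi_i+1$. By (a), the $z_i$ converge to some $z\in[1,2]^2$, and
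\[ |\wh{F\mu_z}-\wh{F\mu_{z_i}}|\le2^{-i}\phi\qquad\text{on }[T_i,T_{i+1}]. \]
So $|\wh{F\mu_z}|/\phi$ is at most $1+2^{-i}$ on this interval, and at least $1-2^{1-i}$ at $\xi_i$. Thus $F\mu_z$ has exact rate $\phi$. If \eqref{L} holds then (c), Lemma~\ref{l:D}(4) and Fatou's lemma give $\mathcal D(z)\le\mathcal D(z_0)+1<\infty$. Then $\mu_z$, and hence $F\mu_z$, is absolutely continuous.
\end{proof}

\subsection{Random parameters}\label{ss:random}
It remains to prove Proposition~\ref{p:parameters}. We need two more properties of $Q$. The second is a counting estimate of Erd\H{o}s--Kahane type~\cite{Erd,Kah}.

\begin{lem}\label{l:Q}
Let $M\ge0$ be an integer.
\begin{enumerate}
\item If $x\in2^M\Z$ and $|y|\le2^{M+1}$ then $Q(x+y)\ge Q(x)+Q(y)-O(1)$.
\item For $\beta>0$ we have $\sum_{k\in\Z,\,|k|\le2^M}e^{-\beta Q(k)}\le4\cdot2^{\rho(\beta)M}$, where $\rho(\beta)=\log_2(1+e^{-2\beta/9})$.
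\end{enumerate}
\end{lem}

\begin{proof}
The difference $q(2^{-j}(x+y))-q(2^{-j}x)-q(2^{-j}y)$ is zero for $j\le M$ and $O(2^{M-j})$ for $j>M$. This gives (1). An integer $0\le k<2^{M+1}$ with binary digits $k_0,k_1,\dots$ is determined by the set of $j\in\{2,\dots,M+2\}$ with $k_{j-1}\ne k_{j-2}$. For such $j$ we have $\|2^{-j}k\|\ge1/4$, so $q(2^{-j}k)\ge2/9$. Summing over all subsets gives (2).
\end{proof}

Let $L\ge3$ and $n_0\ge1$ be integers, let $x_0\in2^{-Ln_0}\Z\cap[1,2)$, and let $P$ be a set of integers greater than $n_0$. Put $P_n=P\cap[1,n]$. Let $(v_i)_{i\in P}$ be independent and uniform on $\{0,\dots,2^L-1\}$, and define
\[ t_n=x_0+\sum_{i\in P_n}v_i2^{-iL}\qquad(0\le n\le\infty). \]
These numbers lie in $[x_0,x_0+2^{-Ln_0}]\subset[1,2]$.

We call $P$ \emph{$n$-rich} if for each $d\in\{0,\dots,n\}$ there are at least $n/100$ indices $i\in P_n$ such that
\begin{equation}\label{e:rich}
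\text{no $i'\in P$ satisfies $i'>i$ and $d\le i'-i\le d+4$.}
\end{equation}
There is a set $P$ which is $n$-rich for all large $n$. Indeed, include each $i>n_0$ independently with probability $1/2$. Then each $i>n_0$ lies in $P$ and satisfies \eqref{e:rich} with probability at least $1/64$, and changing one choice alters the count by at most $6$. McDiarmid's inequality and the Borel--Cantelli lemma prove the claim. From now on $P$ is deterministic.

Put $H=2^{2L+1}$. Given an integer $k\ge2^{2L}$, let $M=\lfloor\log_2k\rfloor$ and $M'=M-2L$, and write
\begin{equation}\label{e:split}
k=h2^{M'}+k',\qquad h,k'\in\Z,\quad1\le h\le H,\quad|k'|\le2^{M'-1}.
\end{equation}
We call $k$ \emph{$n$-isolated} if $|k'|\le2^{M'-Ln}$.

\begin{lem}\label{l:random}
There are absolute constants $L$ and $c>0$ such that the following hold for each integer $k$.
\begin{enumerate}
\item If $|P_n|\ge n/100$ and $k\ge2^{Ln}$, then $Q(kt_\infty)\ge n$ with probability at least $1-6e^{-cn}$.
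\item Suppose that $n$ is large in terms of $n_0$, that $P$ is $n$-rich, and that $k\ge2^{3Ln}$ is not $n$-isolated. Then $Q(kt_n)\ge Q(2^{Ln}t_n)+n$ with probability at least $1-6e^{-cn}$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof implied constants are absolute, and in particular independent of $L$. Let $\bar q=\int_0^1q>0$, and let $v$ be uniform on $\{0,\dots,2^L-1\}$. For all real $y$,
\begin{align}
\E\,q(y+v\beta)&=\bar q+O(\beta+2^{-L}/\beta)&&\text{if }0<\beta\le1,\label{e:fine}\\
\E\,q(y+v\beta)&\ge1/9&&\text{if }\|\beta\|\ge2^{-L}.\label{e:crude}
\end{align}
For \eqref{e:fine}, compare the expectation with the average of $q$ over $[y,y+2^L\beta]$. For \eqref{e:crude}, use $|\E\,e(v\beta)|\le(2^{L+1}\|\beta\|)^{-1}\le1/2$.

\smallskip\noindent\textbf{The leading windows.}
Let $k\ge2^{Ln}$, $M=\lfloor\log_2k\rfloor$ and $t\in\{t_n,t_\infty\}$. For $1\le i\le n$ let
\[ \mathcal W_i=\{M-iL+r:1\le r\le L\}. \]
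These are disjoint sets of positive integers. Let $i\in P_n$ and $j=M-iL+r\in\mathcal W_i$. Then $|kt2^{-j}-kt_i2^{-j}|\le2^{1-r}$, and
\[ kt_i2^{-j}=kt_{i-1}2^{-j}+v_i\beta,\qquad\beta=k2^{-M-r}\in[2^{-r},2^{1-r}). \]
So $X_i=\sum_{j\in\mathcal W_i}q(kt_i2^{-j})$ differs from $\sum_{j\in\mathcal W_i}q(kt2^{-j})$ by $O(1)$. It depends only on the $v_{i'}$ with $i'\le i$, and lies in $[0,L\log3]$. By \eqref{e:fine}, its expectation given the $v_{i'}$ with $i'<i$ is $\bar qL+O(1)$. Azuma's inequality gives $c=c(L)>0$ such that, with probability at least $1-2e^{-cn}$,
\begin{equation}\label{e:leading}
\sum_{i\in P_n}\sum_{j\in\mathcal W_i}q(kt2^{-j})=\bar qL|P_n|+O(n).
\end{equation}
If $L$ is large enough this proves (1).

Next take $k=2^{Ln}$ and $t=t_n$. If $n_0<i\le n$ and $i\notin P$, then $\|kt_n2^{-j}\|\le2^{-r}$ for $j=Ln-iL+r\in\mathcal W_i$, so this window contributes $O(1)$ to $Q(kt_n)$. The windows with $i\le n_0$ and the indices $j>Ln$ contribute $O(Ln_0)$ in total. So for large $n$, with probability at least $1-2e^{-cn}$,
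\begin{equation}\label{e:designated}
Q(2^{Ln}t_n)\le\bar qL|P_n|+O(n).
\end{equation}

\smallskip\noindent\textbf{The secondary windows.}
Now let $k$ be as in (2). Define the integer $m$ by $2^{m-2}<|k'|\le2^{m-1}$. Then $M'-Ln<m\le M'$, so $\|k2^{-m}\|>1/4$, and hence
\begin{equation}\label{e:active}
\|k2^{-m-r}\|\ge2^{-L}\qquad(1\le r\le L-2).
\end{equation}
Let $d=\lfloor(M'-m)/L\rfloor\le n$, and let $I$ be the set of $i\in P_n$ satisfying \eqref{e:rich}. For $i\in I$ put
\[ \mathcal W_i'=\{m-iL+r:1\le r\le L\}. \]
These are disjoint sets of positive integers. Since $d+2\le(M-m)/L<d+3$, the set $\mathcal W_i'$ can meet $\mathcal W_{i'}$ only if $i'-i\in\{d+2,d+3\}$. By \eqref{e:rich}, it meets no $\mathcal W_{i'}$ with $i'\in P_n$.

Let $i\in I$ and $j=m-iL+r\in\mathcal W_i'$. We estimate $k(t_n-t_i)2^{-j}$ modulo $1$, using \eqref{e:split}. The term $k'$ contributes at most $2^{-r}$ in absolute value. For the term $h2^{M'}$ there are three ranges:
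\begin{itemize}
\item blocks $i'$ with $i<i'<i+d$ contribute integers;
\item there are no blocks $i'>i$ with $i+d\le i'\le i+d+4$;
\item later blocks contribute at most $H2^{M'-j}2^{-(i+d+4)L}\le2^{-r}$ in total.
\end{itemize}
Thus $X_i'=\sum_{j\in\mathcal W_i'}q(kt_i2^{-j})$ differs from $\sum_{j\in\mathcal W_i'}q(kt_n2^{-j})$ by $O(1)$. By \eqref{e:crude} and \eqref{e:active}, its expectation given the $v_{i'}$ with $i'<i$ is at least $(L-2)/9$. As $|I|\ge n/100$, Azuma's inequality shows that with probability at least $1-2e^{-cn}$,
\[ \sum_{i\in I}\sum_{j\in\mathcal W_i'}q(kt_n2^{-j})\ge\frac{(L-2)n}{900}-O(n). \]
Add this to \eqref{e:leading} with $t=t_n$, and compare with \eqref{e:designated}. For a large enough absolute $L$ we obtain (2).
\end{proof}

We now fix $L$, $c$ and $H$, and choose the other constants. By Lemma~\ref{l:Q}(2) with $\beta$ large, for each $K\in\N$ there is $\eta(K)\in(0,1]$ such that
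\begin{equation}\label{e:count}
\#\{1\le k\le2^{Kn}:Q(k)\le\eta(K)n\}\le4e^{cn/2}\qquad\text{for all }n.
\end{equation}
Given $\Lambda\ge4$, choose $b\ge2$ with $b\,\eta(2L)\ge\Lambda L\log2$. Put $\eta=\eta(30bL)$ and $j_n=10bLn$. Finally choose $a\ge b$ so large that
\begin{equation}\label{e:a}
a\eta\ge2b(L\log3+1),\qquad\rho(a/2)\le\frac1{30bL}.
\end{equation}

Suppose $|P_n|\ge n/100$. By Lemma~\ref{l:random}(1) and \eqref{e:count}, outside an event of probability $24e^{-cn/2}$ every integer $k\in[2^{Ln},2^{L(n+1)})$ satisfies $\max\{Q(k),Q(kt_\infty)\}\ge\eta(2L)n$. In that case $|\wh{\sigma_{t_\infty}}(k)|\le2^{-\Lambda Ln}$, and since $Q$ is Lipschitz,
\begin{equation}\label{e:decay}
|\wh{\sigma_{t_\infty}}(\xi)|\le C_0|\xi|^{-\Lambda}\qquad(2^{Ln}\le|\xi|<2^{L(n+1)}).
\end{equation}
Here $C_0$ depends only on $\Lambda,a,b$.

\begin{lem}\label{l:good}
For every large integer $N$ and every $x_0\in2^{-N}\Z\cap[1,2)$ there is $t\in[x_0,x_0+2^{-N}]$ such that $|\wh{\sigma_t}(\xi)|\le C_0|\xi|^{-\Lambda}$ whenever $|\xi|\ge2^{3N}$.
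\end{lem}

\begin{proof}
Take $n_0=\lceil N/L\rceil$, and let $P$ consist of all integers greater than $n_0$. For large $N$, with positive probability \eqref{e:decay} holds for all $n\ge2n_0$.
\end{proof}

This proves Proposition~\ref{p:parameters}(1).

\subsection{Proof of Proposition~\ref{p:parameters}(2)}\label{ss:entropy}
Fix $J$. Choose $n_0$ and $x_0$ with $[x_0,x_0+2^{-Ln_0}]\subset J$, and a set $P$ which is $n$-rich for all large $n$. By \eqref{e:decay}, Lemma~\ref{l:random}(2), \eqref{e:count} and the Borel--Cantelli lemma, we can fix the $v_i$ so that $t_\infty$ is good and the following holds for all large $n$. If $2^{3Ln}\le k<2^{3j_n}$ and $k$ is not $n$-isolated, then
\begin{equation}\label{e:gap}
Q(k)>\eta n\qquad\text{or}\qquad Q(kt_n)\ge Q(2^{Ln}t_n)+n.
\end{equation}
Define
\[ \delta_n=\max_{1\le h\le H}e^{-bQ(h2^{Ln}t_n)}, \]
and let $h_n$ attain the maximum. Implied constants may now depend on all the choices made so far, but not on $n$, $j$ or $t$.

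\begin{lem}\label{l:key}
For large $n$ we have $3^{-bLn}\lesssim\delta_n\lesssim2^{-n}$ and $\delta_{n+1}\gtrsim\delta_n$. Moreover, if $t\in[1,2]$ and $|t-t_n|\le2^{-3j_n}$ then
\[ D_j(\sigma_t)\lesssim2^{-j/(20b)}\quad(j\le j_n),\qquad D_j(\sigma_t)\lesssim\delta_n^2\quad(j\ge j_n). \]
\end{lem}

\begin{proof}
Write $G=\wh{\sigma_t}$, $D_j=D_j(\sigma_t)$ and $W_j=W_j(\sigma_t)$.

\smallskip\noindent\textbf{Step 1: rough bounds.}
We have $|t-t_\infty|\lesssim2^{-Ln}$, so $|G|\lesssim|\wh{\sigma_{t_\infty}}|$ on $[-2^{Ln},2^{Ln}]$. Since $|G(2\xi)|\le|G(\xi)|$,
\begin{equation}\label{e:rough}
|G(\xi)|\lesssim\min\{1+|\xi|,\,2^{Ln}\}^{-\Lambda}\qquad(\xi\in\R).
\end{equation}
Taking $t=t_n$ and $\xi=h_n2^{Ln}$ gives $\delta_n\lesssim2^{-n}$. The lower bound for $\delta_n$ follows from $q\le\log3$. The number $h_n2^{L(n+1)}t_{n+1}$ is within $H2^L$ of $2^L$ times the integer $h_n2^{Ln}t_n$, so $\delta_{n+1}\gtrsim\delta_n$.

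Next, $|G|\le|G|^{1/2}e^{-aQ/2}$. Since $Q$ is Lipschitz, Lemma~\ref{l:Q}(2), \eqref{e:a} and \eqref{e:rough} give
\begin{equation}\label{e:L1}
\int_{2^{Ln}\le|\xi|\le2^{3j_n}}|G(\xi)|\,d\xi\lesssim2^{-2Ln}2^n\le2^{-Ln},\qquad\sum_{|k|\le2^{3j_n}}|G(k)|\lesssim1.
\end{equation}
Now apply Lemma~\ref{l:D}(2) with $j\le j_n$. The ranges $|\xi|\le2^{Ln}$, $2^{Ln}<|\xi|\le2^{3j_n}$ and $|\xi|>2^{3j_n}$ contribute $O(4^{-j})$, $O(2^{-Ln})$ and $O(2^{-j_n})$ to $W_j$. So $W_j\lesssim2^{-j/(10b)}$, which gives the first bound for $D_j$.

\smallskip\noindent\textbf{Step 2: a sharp bound for $W_j$.}
Let $3Ln\le M<3j_n$. We claim that
\begin{equation}\label{e:shell}
\int_{2^M\le|\xi|<2^{M+1}}|G(\xi)|^2\,d\xi\lesssim\delta_n^2.
\end{equation}
As $Q$ is Lipschitz, it suffices to take $t=t_n$ and to bound $\sum_{2^M\le k<2^{M+1}}|G(k)|^2$.

Suppose $k=h2^{M'}+k'$ is $n$-isolated. Then $h2^{M'}t_n\in2^{M'-Ln}\Z$ and $|k't_n|\le2^{M'-Ln+1}$. So Lemma~\ref{l:Q}(1) gives
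\[ Q(kt_n)\ge Q(h2^{Ln}t_n)+Q(k't_n)-O(1),\qquad Q(k)\ge Q(k')-O(1). \]
Hence $|G(k)|\lesssim\delta_n|G(k')|$. There are at most $H$ values of $h$, so by \eqref{e:L1} these $k$ contribute $O(\delta_n^2)$.

If $k$ is not $n$-isolated, then either alternative in \eqref{e:gap} gives
\[ |G(k)|^2\lesssim\delta_n^2e^{-2bn}e^{-aQ(k)}. \]
For the first alternative this uses \eqref{e:a} and $\delta_n\gtrsim3^{-bLn}$. By Lemma~\ref{l:Q}(2) and \eqref{e:a}, these $k$ contribute $O(\delta_n^2e^{-2bn}2^n)$. This proves \eqref{e:shell}.

Let $j_n/2\le j\le j_n$ and apply Lemma~\ref{l:D}(2) again. Using $|G|\le1$ for $|\xi|<2^{3Ln}$ and for $|\xi|\ge2^{3j_n}$, and \eqref{e:shell} in between, we get
\begin{equation}\label{e:W}
W_j\lesssim2^{9Ln-j_n}+\delta_n^2\sum_{M\in\Z}4^{-|M-j|}+2^{-j_n}\lesssim\delta_n^2.
\end{equation}
The last inequality holds because $2^{9Ln-j_n}\le2^{-4bLn}\le9^{-bLn}$.

\smallskip\noindent\textbf{Step 3: a lower bound for the density.}
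Let $\ell_t=a+bt$, so that $\sigma_t$ has support $[0,\ell_t]$. Write $\sigma_{t_\infty}=\nu*\sigma'$, where $\sigma'$ is defined like $\sigma_{t_\infty}$ with $a-1$ in place of $a$. Then $|\wh{\sigma'}|\le|\wh{\sigma_{t_\infty}}|^{1/2}$ is integrable. So $\sigma'$ has a continuous density, which is positive on a dense open subset of its support $[0,\ell_{t_\infty}-1]$. As $\nu$ has support $[0,1]$, the measure $\sigma_{t_\infty}$ has a continuous density $f$ which is positive on $(0,\ell_{t_\infty})$.

Let $f_j$ be the smoothed density of $\sigma_t$, as in the definition of $D_j$. We claim that $\|f_j-f\|_\infty\to0$ as $n\to\infty$, uniformly in $t$ and in $j\in[j_n/2,j_n]$. The Fourier transform of $f_j$ is $G$ times a factor which tends to $1$ pointwise and has modulus at most $\min\{1,2^j/|\xi|\}$. On $|\xi|\le2^{Ln}$ we use \eqref{e:rough} and dominated convergence. On $2^{Ln}\le|\xi|\le2^{3j_n}$ we use \eqref{e:L1}. By Lemma~\ref{l:Q}(2), the integral over the remaining frequencies is
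\[ \lesssim\sum_{M\ge3j_n}2^{j_n-M}2^{\rho(a)M}\lesssim2^{-j_n/2}. \]
So $\wh{f_j}-\wh f\to0$ in $L^1$, proving the claim. In particular, for large $n$,
\begin{equation}\label{e:bulk}
f_j\gtrsim1\quad\text{on }[1/4,\ell_t-1/2]\qquad(j_n/2\le j\le j_n).
\end{equation}

\smallskip\noindent\textbf{Step 4: the ends of the support.}
Since $t\ge1$, only the map $x\mapsto x/2$ contributes to $\sigma_t$ on $(-\infty,1/2)$, and only the map $x\mapsto(x+\ell_t)/2$ contributes on $(\ell_t-1/2,\infty)$. Their weights add up to $(2/3)^{a+b}+(1/3)^{a+b}\le1/2$. The integrand of $D_j$ at $x$ depends only on the restriction of $\sigma_t$ to $[x,x+2^{1-j})$, and is homogeneous of degree one in the measure. So for $j\ge3$, the points $x\notin[1/4,\ell_t-1/2]$ contribute at most $D_{j-1}/2$ to $D_j$. With \eqref{e:W} and \eqref{e:bulk} this gives
\[ D_j\le\tfrac12D_{j-1}+O(\delta_n^2)\qquad(j_n/2<j\le j_n). \]
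Iterating, $D_{j_n}\lesssim2^{-j_n/2}+\delta_n^2\lesssim\delta_n^2$. By Lemma~\ref{l:D}(1) the same bound holds for all $j\ge j_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:parameters}(2)]
Let $\gamma>0$ be small and let $N$ be a large even integer. Let $n$ be the least integer with $\delta_n\le\gamma N^{-1/2}$. Then $n\to\infty$ as $N\to\infty$, and Lemma~\ref{l:key} gives $\delta_n\gtrsim\gamma N^{-1/2}$ and $n\lesssim\log(N/\gamma)$. Put $\bar t=t_n$ and $h=h_n$. For large $N$ we have $\bar t\in2^{-N/2}\Z$, and
\[ e^{-bQ(h2^N\bar t)}=\delta_n\gtrsim\gamma N^{-1/2}. \]

Lemma~\ref{l:good} provides $t\in[\bar t,\bar t+2^{-2N}]$ with $|\wh{\sigma_t}(\xi)|\le C_0|\xi|^{-\Lambda}$ for $|\xi|\ge2^{6N}$. Thus $t$ is good, and Lemma~\ref{l:D}(2) gives $D_j(\sigma_t)\lesssim2^{9N-j}$. For large $N$ we have $t\in J$ and $2N\ge3j_n$, so Lemma~\ref{l:key} applies to $t$. Using that lemma for $j\le10N$, and the preceding bound for $j>10N$, we obtain
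\[ \sum_{j\ge j_*}D_j(\sigma_t)\lesssim2^{-j_*/(20b)}+N\delta_n^2+2^{-N}\le2^{-j_*/(20b)}+\gamma^2+2^{-N}. \]
The implied constant does not depend on $j_*$, $\gamma$ or $N$. So the sum is at most $\eps$ if we first fix $j_*$ large and $\gamma$ small, and then take $N$ large.
\end{proof}

\section{Proofs of results for self-conformal measures}

\subsection{Proof of Theorem~\ref{t:restrictions}}\label{ss:restrictions}
Let $\mu$ be self-conformal. For a finite word $w=i_1\cdots i_n$ write $S_w=S_{i_1}\circ\dots\circ S_{i_n}$, $p_w=p_{i_1}\cdots p_{i_n}$ and $g_w=S_w/\|S_w'\|_\infty$. The standard bounded distortion estimates give $K\ge1$ such that, for all $i$ and $w$,
\begin{equation}\label{e:distortion}
|S_i'|\ge K^{-1},\qquad K^{-1}\le|g_w'|\le1,\qquad|g_w'(x)-g_w'(y)|\le K|x-y|^\alpha.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:restrictions}(1)]
Translate $\mu$ so that the minimum of its support is $0$. This point lies in a cylinder of each generation $n$. The cylinder has mass at least $(\min_ip_i)^n$ and exponentially small diameter. So there is $\tau\in\N$ with $\mu([0,r])\gtrsim r^\tau$ for $0<r\le1$. The function
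\[ \zeta(x)=\sum_{k=0}^{2\tau}(-1)^k\binom{2\tau}{k}\chi(x+2k)=\int\psi(u)(1-e(2u))^{2\tau}e(ux)\,du \]
agrees with $\chi$ on $[0,\infty)$. Splitting the integral at $|u|=1/T$, we find
\[ T^{-2\tau}\lesssim\int\zeta(T^2x)\,d\mu(x)=\int\psi(u)(1-e(2u))^{2\tau}\wh\mu(T^2u)\,du\lesssim T^{-2\tau-1}+M_\mu(T). \]
Hence $M_\mu(T)\gtrsim T^{-2\tau}$ for large $T$.
\end{proof}

As noted in the introduction, the self-similar case of the next lemma is due to Kittle and Kogler~\cite{KK}. The proof below is a stopping time argument in the style of John and Nirenberg~\cite{JN}.

\begin{lem}\label{l:Lp}
If a self-conformal measure is absolutely continuous, then its density lies in $L^p$ for some $p>1$.
\end{lem}

\begin{proof}
Let $\omega$ be a random infinite word with independent letters of law $(p_i)$, and let $\omega|n$ be its prefix of length $n$. The point $\pi(\omega)$ common to the intervals $S_{\omega|n}([0,1])$ has law $\mu$. For a non-empty relatively open set $E\subset[0,1]$ put
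\[ Y_E(\omega)=\sup_{n\ge0}|S_{\omega|n}^{-1}E|. \]
Suppose $Y_E(\omega)>\Gamma|E|$. By \eqref{e:distortion}, $\pi(\omega)$ lies in an interval in which $E$ has density greater than $\Gamma|E|/K$. By the Hardy--Littlewood maximal inequality, the union of these intervals has Lebesgue measure $O(K/\Gamma)$. Since $\mu$ is absolutely continuous, we can fix $\Gamma>2$ such that $\PP(Y_E>\Gamma|E|)\le1/2$ for every $E$.

We claim that $\PP(Y_E>(K\Gamma)^k|E|)\le2^{-k}$ for all $E$ and all $k\ge0$. This is trivial for $k=0$. If $Y_E(\omega)>(K\Gamma)^{k+1}|E|$, let $w$ be the shortest prefix of $\omega$ for which $E'=S_w^{-1}E$ has measure greater than $\Gamma|E|$. By minimality and \eqref{e:distortion}, $|E'|\le K\Gamma|E|$. So the remainder $\omega'$ of the word satisfies $Y_{E'}(\omega')>(K\Gamma)^k|E'|$. Such a prefix exists with probability at most $1/2$, and given $w$ the word $\omega'$ has the same law as $\omega$. The claim follows by induction.

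If $\pi(\omega)\in E$ then $Y_E(\omega)=1$, since $E$ is open. Hence $\mu(E)\le2^{-k}$ whenever $(K\Gamma)^k|E|<1$. This gives $\mu(E)\le2|E|^\beta$, where $\beta=\log2/\log(K\Gamma)\in(0,1)$, and by outer regularity the same holds for Borel sets. If $f$ is the density, taking $E=\{f>y\}$ gives $|E|\le(2/y)^{1/(1-\beta)}$. So $f\in L^p$ for all $1\le p<1/(1-\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:restrictions}(2)]
Let $f$ be the density, and let $\bar f_j$ be its conditional expectation on the dyadic subintervals of $[0,1]$ of length $2^{-j}$. Put $\Delta_0=\bar f_0=1$, $\Delta_j=\bar f_j-\bar f_{j-1}$ and $d_j=\|\Delta_j\|_1$. By Pinsker's inequality and Lemma~\ref{l:Lp},
\[ \sum_{j\ge1}d_j^2\le2\sum_{j\ge1}\Big(\int\bar f_j\log\bar f_j-\int\bar f_{j-1}\log\bar f_{j-1}\Big)\le2\int f\log f<\infty. \]

Let $w$ be a word and let $2^n\le|R|\le K^22^n$. We claim that
\begin{equation}\label{e:osc}
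\Big|\int_0^1\Delta_j(x)\,e(Rg_w(x))\,dx\Big|\lesssim2^{-\alpha|j-n|}d_j.
\end{equation}
If $j>n$, then $\Delta_j$ has mean zero on each dyadic interval of length $2^{1-j}$, and $e(Rg_w)$ varies by $O(2^{n-j})$ on such an interval. If $j\le n$, then $\Delta_j$ is constant on each dyadic interval $I$ of length $2^{-j}$. Substitute $y=g_w(x)$ and compare the resulting integral with its translate by $1/(2R)$. By \eqref{e:distortion} this gives
\[ \Big|\int_Ie(Rg_w(x))\,dx\Big|\lesssim2^{-n}+2^{-\alpha n}|I|\lesssim2^{-\alpha(n-j)}|I|. \]
So \eqref{e:osc} holds in both cases. Summing over $j$,
\[ \Big|\int e(Rg_w)\,d\mu\Big|\lesssim b_n\coloneqq\sum_{j\ge0}2^{-\alpha|j-n|}d_j, \]
and $\sum_nb_n^2<\infty$ by Young's inequality.

Now let $|\xi|\ge2^n$. Consider the words $w$ with $|\xi|\,\|S_w'\|_\infty\le K^22^n$ which have no shorter prefix with this property. They satisfy $|\xi|\,\|S_w'\|_\infty\ge2^n$ by \eqref{e:distortion}, and $\mu=\sum_wp_wS_w\mu$ with $\sum_wp_w=1$. Hence
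\[ |\wh\mu(\xi)|\le\sum_wp_w\Big|\int e\big(\xi\|S_w'\|_\infty\,g_w\big)\,d\mu\Big|\lesssim b_n. \]
Thus $\sum_nM_\mu(2^n)^2<\infty$. The terms are non-increasing, so $nM_\mu(2^n)^2\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conformal}}\label{ss:conformal}
We use Whitney's approximation theorem~\cite{Whi}, in the following form (see also~\cite[Section~1.6]{Nar}). If $u$ is $C^\infty$ on $(0,\infty)$ and $\theta\colon(0,\infty)\to(0,\infty)$ is continuous, then there is a real analytic function $v$ on $(0,\infty)$ with $|u^{(k)}(x)-v^{(k)}(x)|<\theta(x)$ whenever $0\le k\le1/\theta(x)$.

\begin{proof}[Proof of Theorem~\ref{t:conformal}]
The necessity of the conditions was shown for all self-conformal measures in the proof of Theorems~\ref{t:exact} and~\ref{t:ac}. So suppose that \eqref{P} holds, and take $a$, $b$ and $(\eps_p)$ from Proposition~\ref{p:construction}.

Let $\varphi(x)=e^{-1/x}$ for $x>0$ and $\varphi(x)=0$ for $x\le0$. Put
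\[ u(x)=\sum_{p\ge1}2^{-p-1}\min\{\ell^{-2},\eps_1,\dots,\eps_p\}\,\varphi(x-1/p). \]
Then $u\in C^\infty(\R)$ vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Moreover $u\le\ell^{-2}/2$ everywhere, and $u\le\eps_p/2$ on $[0,1/p]$. Apply Whitney's theorem with $\theta(x)=\min\{x,u(x)/2\}$. The resulting analytic function satisfies $u/2<v<3u/2$, and it extends smoothly to $0$ with all derivatives vanishing there. Define $g$ on $[0,\infty)$ by $g'''=v$ and $g(0)=g'(0)=g''(0)=0$. Then $g$ satisfies the hypotheses of Proposition~\ref{p:construction}. It is analytic on $(0,\infty)$, and $g''$ is strictly increasing.

Proposition~\ref{p:construction} gives $s,t$ such that $F\mu_{s,t}$ has exact rate $\phi$, and is absolutely continuous if \eqref{L} holds. This measure is stationary for the conjugates by $F$ of the maps \eqref{e:ifs}, which are $C^\infty$ self-maps of $[0,1]$. Any composition of them has the form $S=F\circ T\circ F^{-1}$, where $T(x)=\lambda x+d$ with $0<\lambda\le1/2$ and $d\ge0$. We have
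\[ S'(F(x))=\lambda\,\frac{1+g'(T(x))}{1+g'(x)}\in(0,3/4], \]
so these maps form an IFS. Taking the logarithmic derivative, $S''(F(x))$ vanishes exactly when
\[ \Phi(x)=\frac{\lambda g''(T(x))}{1+g'(T(x))}-\frac{g''(x)}{1+g'(x)} \]
does. If $d=0$ then $\Phi(x)\le(\frac12-\frac23)g''(x)<0$ for $0<x\le\ell$. If $d>0$ then $\Phi$ is positive near $0$ and analytic on $(0,\infty)$, so it has finitely many zeros in $[0,\ell]$. The IFS is therefore nonlinear.
\end{proof}

\end{document}
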